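\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rems}{\vspace{3mm}\noindent{\bf Remarks.}}{\vspace{3mm}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MC}{\operatorname{MC}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Weakly formal complex nilmanifolds and pluriclosed metrics}
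\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nilmanifolds with an invariant complex structure that are weakly formal,
answering a question of Sferruzza and Verbitsky. They are exactly those on which every invariant
Hermitian metric is pluriclosed. Apart from tori, they form three explicit families.
\end{abstract}
\maketitle

\section*{Introduction}

The differential forms on a compact complex manifold $X$ form a bigraded algebra $A(X)$ with two
differentials $\pa$ and $\db$. Pluripotential homotopy theory studies this algebra up to morphisms that
induce isomorphisms on Bott--Chern and Aeppli cohomology (see \cite{St2}). Following Milivojevi\'c and
Stelzig \cite{MS}, one calls $X$ {\it weakly formal} if $A(X)$ is equivalent in this sense to an algebra on which
$\pa\db=0$. This property behaves quite differently from de Rham or Dolbeault formality. For instance, it can fail
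for compact K\"ahler manifolds (see \cite{PSZ}).

Nilmanifolds are the standard test for any notion of formality. The only formal ones are tori
(Hasegawa \cite{Has}), and the same holds for Dolbeault formality (Sferruzza and Verbitsky \cite{SV}).
Weak formality allows more examples, and \cite{SV} poses the problem of determining all weakly formal complex
nilmanifolds. In complex dimension $3$ they are those that admit a pluriclosed (or SKT) metric, by the work of Sferruzza and
Tomassini \cite{ST2}, which also contains partial results in higher dimensions. Recently Cesarino, Sferruzza and
Tomassini \cite{CST} showed that tori are the only weakly formal complex parallelizable manifolds.

Here we give the answer in every dimension and for every invariant complex structure, nilpotent or not
(see Theorem \ref{main-thm}). A complex nilmanifold is weakly formal if and only if $\pa\db$ vanishes on all
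invariant forms, and this happens if and only if {\it all} invariant Hermitian metrics are pluriclosed. Unless it is a torus, its Lie
algebra is then the sum of an abelian one and a piece of complex dimension $2$, $3$ or $4$. The first two cases
correspond to the Kodaira surface and to the family of Fino, Parton and Salamon \cite{FPS}. The third consists of
two explicit structures. For nilpotent complex structures the same list describes the nilmanifolds that have a metric for which
products of Bott--Chern harmonic forms are harmonic (see Proposition \ref{harm-prop}).

The proof has two parts. First we show that the algebra of invariant forms maps to any model with $\pa\db=0$
by a strict morphism of bigraded algebras (see Theorem \ref{lift-thm}). For a non-nilpotent complex structure such a morphism cannot be built
one $(1,0)$-form at a time. Instead we treat the Hodge filtration and its conjugate separately and then
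reconcile the results, in the spirit of Morgan's work \cite{Mor}. The morphism is injective by an argument with the top degree form that
goes back to \cite{Has}. In the second part we solve the quadratic equation that the condition $\pa\db=0$
imposes on the structure constants.

\section{Weak formality}

\subsection{Definitions}

We work over $\C$. A {\it bicomplex} is a $\Z^2$-graded vector space $A$ with anticommuting differentials
$\pa$, $\db$ of bidegrees $(1,0)$, $(0,1)$. No boundedness is assumed. We set $d=\pa+\db$ and
$$H_{BC}(A)=\frac{\ker\pa\cap\ker\db}{\im\pa\db},\qquad H_A(A)=\frac{\ker\pa\db}{\im\pa+\im\db},$$
$$F^pA=\bigoplus_{r\ge p}A^{r,*},\qquad \ov F^pA=\bigoplus_{s\ge p}A^{*,s}.$$
A morphism is a {\it weak equivalence} if it induces isomorphisms on $H_{BC}$ and $H_A$.
A {\it cbba} is a bicomplex with a unital associative graded commutative product, compatible with the bigrading, for which $\pa$
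and $\db$ are derivations. A compact complex manifold $X$ is {\it weakly formal} if $A(X)$ is connected
by a chain of weak equivalences of cbba's to a cbba $B$ with $\pa\db=0$. We call such $B$ a {\it reduced model} of $X$.
All manifolds are assumed to be connected.

The following facts are known (see \cite{St2}). We include the short proof.

\begin{lem}\label{we-lem}
(i) A weak equivalence $A\to A'$ is a quasi-isomorphism for $d$, and it restricts to quasi-isomorphisms
$F^pA\to F^pA'$ and $\ov F^pA\to\ov F^pA'$ for all $p$.

\noindent
(ii) If $B$ is a reduced model of a compact complex manifold, then $B^{p,q}=0$ unless $p,q\ge 0$,
and $B^{0,0}=\C$.
\end{lem}

\begin{proof}
(i) A bicomplex is a bigraded module over the exterior algebra $R$ on $\pa,\db$. A bigraded complement to
$\ker\pa\db$ in $A$ freely generates a submodule $P$. Since $R$ is a Frobenius algebra, $P$ is injective.
Hence $A=P\oplus A_0$, and $\pa\db=0$ on $A_0$ because $\pa\db A\subset P$. The groups $H_{BC}(P)$ and $H_A(P)$ vanish, and the complexes
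$P$, $F^pP$, $\ov F^pP$ are acyclic. Decompose $A'=P'\oplus A'_0$ in the same way.
It suffices to prove that the composition $A_0\to A\to A'\to A'_0$, which is a weak equivalence, is
bijective. If its kernel were nonzero, it would meet $\ker\pa\cap\ker\db=H_{BC}(A_0)$ nontrivially.
Surjectivity on $H_A$ shows that its cokernel $Q$ satisfies $Q=\pa Q+\db Q$, so $Q=\pa\db Q=0$.

\noindent
(ii) In $B$ we have $\im\pa+\im\db\subset\ker\pa\cap\ker\db=H_{BC}(B)$ and $B/(\im\pa+\im\db)=H_A(B)$.
So $B^{p,q}=0$ whenever both cohomology groups vanish in bidegree $(p,q)$, in particular if $p<0$ or $q<0$.
It follows that $B^{0,0}=H_A^{0,0}(B)$. This space is one-dimensional, since pluriharmonic functions on a compact
manifold are constant.
\end{proof}

Let $\g$ be a real nilpotent Lie algebra of dimension $2n>0$. A {\it complex structure} on $\g$ is a decomposition
$\g_\C=\g^{1,0}\oplus\g^{0,1}$ into two conjugate subalgebras. We set
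$$V=(\g^{1,0})^*,\qquad E=E(\g)=\Lambda(V\oplus\ov V).$$
The Chevalley--Eilenberg differential makes $E$ into a cbba. A {\it complex nilmanifold} is a quotient
$M=\Gamma\backslash G$, where $G$ is the simply connected group with Lie algebra $\g$, equipped with the corresponding
left-invariant complex structure, and $\Gamma\subset G$ is a lattice. In this case $E\subset A(M)$ is the subalgebra of
{\it invariant} forms. We often omit the sign $\we$.

\subsection{Mapping invariant forms to a reduced model}

For a nilpotent $\Z$-graded dg Lie algebra $L$, let $\MC(L)$ be the set of solutions $\theta\in L^1$ of
$d\theta+\frac12[\theta,\theta]=0$, modulo the gauge action of $\exp(L^0)$. We use the following
version of the Goldman--Millson theorem (see \cite{GM} and \cite{DR}, Thm.~1.1). Suppose that $L$ and $K$ have finite filtrations by
subcomplexes $L=L_1\supset L_2\supset\ldots\supset 0$ with $[L_i,L_j]\subset L_{i+j}$, and similarly for $K$.
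If a filtered morphism $L\to K$ induces quasi-isomorphisms $L_i/L_{i+1}\to K_i/K_{i+1}$ for all $i$,
then $\MC(L)\to\MC(K)$ is a bijection.

\begin{thm}\label{lift-thm}
Let $\g$ be a nilpotent Lie algebra with a complex structure, $X$ a compact complex manifold with a reduced model $B$,
and $\phi:E(\g)\to A(X)$ a morphism of cbba's. Then there is a morphism of cbba's $\psi:E(\g)\to B$
that induces the same map on $d$-cohomology as $\phi$, when $H(B,d)$ is identified with $H(A(X),d)$ using the given
chain of weak equivalences.
\end{thm}

\begin{proof}
To a cbba $A$ we attach the dg Lie algebra $L(A)=A\ot\g_\C$, graded by the total degree, and its dg subalgebras
$$L'(A)=F^1A\ot\g_\C+F^0A\ot\g^{0,1},\qquad L''(A)=\ov F^1A\ot\g_\C+\ov F^0A\ot\g^{1,0}.$$
We filter all three by their intersections with $A\ot\g_i$, where $(\g_i)$ is the lower central series of $\g_\C$.
If $\mathfrak b_i$ denotes the image of $\g_i\cap\g^{0,1}$ in $\g_i/\g_{i+1}$, then the $i$th graded piece of $L'(A)$ is
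$$F^1A\ot(\g_i/\g_{i+1})+F^0A\ot\mathfrak b_i.$$
Functorially in $A$, this complex is a direct sum of copies of $F^0A$ and $F^1A$. The graded pieces of $L''(A)$ and $L(A)$
have similar descriptions. By Lemma \ref{we-lem}(i) and the Goldman--Millson theorem, each of the three sets in the natural diagram
\begin{equation}\label{MC-eq}
\MC(L'(A))\longrightarrow\MC(L(A))\longleftarrow\MC(L''(A))
\end{equation}
is invariant under weak equivalences of $A$.

Solutions of the Maurer--Cartan equation in $L(A)$ are the same as morphisms of dg-algebras $(E,d)\to(A,d)$.
Gauge equivalent solutions give homotopic morphisms, hence the same map on cohomology.
The morphism given by $\theta$ preserves the bigrading exactly when
\begin{equation}\label{type-eq}
\theta\in A^{1,0}\ot\g^{1,0}\ \oplus\ A^{0,1}\ot\g^{0,1}.
\end{equation}
In particular, the solution corresponding to $\phi$ lies in both $L'(A(X))$ and $L''(A(X))$.
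Transport its three classes in \eqref{MC-eq} along the chain from $A(X)$ to $B$. We obtain solutions
$\theta'\in L'(B)$ and $\theta''\in L''(B)$ that are gauge equivalent in $L(B)$ and induce the same map on
cohomology as $\phi$. By Lemma \ref{we-lem}(ii),
\begin{equation}\label{two-eq}
\theta'\in B^{1,0}\ot\g_\C\oplus B^{0,1}\ot\g^{0,1},\qquad
\theta''\in B^{1,0}\ot\g^{1,0}\oplus B^{0,1}\ot\g_\C.
\end{equation}
The same lemma gives $L(B)^0=\g_\C$. Therefore, $\theta''=\Ad(\gamma)\theta'$ for an element $\gamma$ of the unipotent
group $G_\C=\exp(\g_\C)$.

Set $G^{1,0}=\exp(\g^{1,0})$ and $G^{0,1}=\exp(\g^{0,1})$. The subset $G^{1,0}G^{0,1}\subset G_\C$ is an orbit of
$G^{1,0}\times G^{0,1}$. It is open because $\g^{1,0}+\g^{0,1}=\g_\C$. It is closed because all orbits of a unipotent
group on an affine variety are closed (see \cite{Ros}). So we can write $\gamma=\gamma_+\gamma_-$ with
$\gamma_+\in G^{1,0}$ and $\gamma_-\in G^{0,1}$. The first space in \eqref{two-eq} is preserved by $G^{0,1}$ and the second
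by $G^{1,0}$. Hence the solution
$$\theta=\Ad(\gamma_-)\theta'=\Ad(\gamma_+^{-1})\theta''$$
lies in both spaces, that is, it satisfies \eqref{type-eq}. It defines the required morphism $\psi$.
\end{proof}

\begin{cor}\label{inj-cor}
Let $M$ be a complex nilmanifold of dimension $n$, and let $f:X\to M$ be a holomorphic map from a weakly formal
compact complex manifold, such that $f^*$ is nonzero on $H^{2n}(M,\C)$. Then $\pa\db=0$ on $E$.
\end{cor}

\begin{proof}
Apply Theorem \ref{lift-thm} to the restriction of $f^*$ to $E$. An invariant volume form generates $H^{2n}(M,\C)$,
so $\psi$ does not vanish on the top degree component of $E$. Every nonzero ideal of an exterior algebra contains this component.
Thus $\psi$ embeds $E$ into $B$, where $\pa\db=0$.
\end{proof}

\section{The equation $\pa\db=0$ on a nilpotent Lie algebra}

\subsection{Reduction to a quadratic equation}

Let $\g$ be a nilpotent Lie algebra with a complex structure. The first assertion of the next lemma is a special case of a result of
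Enrietti, Fino and Vezzoni \cite{EFV} on pluriclosed metrics. Under our hypothesis it has a quick proof.

\begin{lem}\label{center-lem}
Assume that $\pa\db=0$ on $E^{1,1}$. Then the center of $\g$ is a complex subspace, and $\pa\db=0$ on $V$ and on $\ov V$.
\end{lem}

\begin{proof}
Let $Z+\ov Z$ be a nonzero central element of $\g$, where $Z\in\g^{1,0}$. The Lie derivative along this element vanishes on $E$.
Separating bidegrees in Cartan's formula, we get the following identities for graded commutators with the contractions:
$$[\db,\iota_Z]=[\pa,\iota_{\ov Z}]=0,\qquad [\pa,\iota_Z]=-[\db,\iota_{\ov Z}]=D.$$
Here $D$ is the Lie derivative along $Z$. It is a nilpotent derivation of bidegree $(0,0)$ with $D\ov a=-\ov{Da}$.
It commutes with $\pa$ and $\db$, and also with $\iota_Z$ and $\iota_{\ov Z}$, since $[Z,\ov Z]=0$. It follows that
\begin{equation}\label{contr-eq}
\iota_Z\pa\db=D\db+\pa\db\iota_Z,\qquad \iota_{\ov Z}\pa\db=D\pa+\pa\db\iota_{\ov Z}.
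\end{equation}

Consider the $D$-invariant subspace $V'=\{a\in V: a(Z)=0\}$. If $D\ne0$ on $V'$, then there is $a\in V'$ with
$Da\neq0$ and $D^2a=0$. The form $a\ov a$ is killed by both contractions, so
$$0=\iota_{\ov Z}\iota_Z\pa\db(a\ov a)=D\iota_{\ov Z}\db(a\ov a)=-D^2(a\ov a)=2\,Da\we\ov{Da},$$
a contradiction. Thus $D=0$ on $V'$, which means that $[Y,Z]\in\C Z$ for all $Y\in\g^{1,0}$. As $\ad(Y)$ is nilpotent,
$[Y,Z]=0$. Hence $D$ vanishes on $V$, and then on all of $E$. In other words, $Z$ is central.

Finally, choose $b\in V$ with $b(Z)=1$. Since $D=0$, for every $a\in V$ formula \eqref{contr-eq} gives
$0=\iota_{\ov Z}\pa\db(\ov b a)=\pa\db a$. The assertion for $\ov V$ follows by conjugation.
\end{proof}

For $a\in V$ write $da=\sigma+\beta$, where $\sigma=\pa a\in E^{2,0}$ and $\beta=\db a\in E^{1,1}$. By the Leibniz rule,
\begin{equation}\label{leib-eq}
\pa\db(a\ov a)=(\pa\db a)\ov a+a(\pa\db\ov a)+\beta\ov\beta-\sigma\ov\sigma.
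\end{equation}
Therefore, under the hypothesis of Lemma \ref{center-lem}, every element $\sigma+\beta$ of the complex vector space $dV$ satisfies
\begin{equation}\label{quad-eq}
\beta\we\ov\beta=\sigma\we\ov\sigma.
\end{equation}
In the next two subsections we study \eqref{quad-eq} as a problem of linear algebra. There $V$ is any finite-dimensional
complex vector space and $\Lambda^{p,q}=\Lambda^pV\ot\Lambda^q\ov V$.

\subsection{Solutions I: linear systems}

Suppose first that $V$ has a basis $u_1,u_2$, and let
$$\sigma=\rho\, u_1u_2,\qquad \beta=\sum_{j,k=1}^2b_{jk}u_j\ov u_k.$$
Then $\beta\ov\beta-\sigma\ov\sigma=q\cdot u_1u_2\ov u_1\ov u_2$, where
\begin{equation}\label{q-eq}
q=2\Re(b_{11}\ov{b_{22}})-|b_{12}|^2-|b_{21}|^2-|\rho|^2.
\end{equation}
The equation $q=0$ is the one found in \cite{FPS}. What matters for us is that the Hermitian form $q$ on $\C^5$ is negative
definite on a hyperplane.

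\begin{lem}\label{line-lem}
For $V$ of any dimension, a complex subspace $W\subset\Lambda^{2,0}\oplus\Lambda^{1,1}$ consisting of solutions of
\eqref{quad-eq} has dimension at most $1$.
\end{lem}

\begin{proof}
We may assume that $\dim V\ge2$. For $\xi\in V^*$ define a linear functional on $W$ by
$\ell_\xi(\sigma+\beta)=\beta(\xi,\ov\xi)$. Given $\xi$ and $\eta$, restrict all forms to a two-dimensional subspace of $V^*$
containing both. The image of $W$ is a subspace of $\C^5$ on which $q$ vanishes, so its dimension is at most $1$.
The functionals $\ell_\xi$ and $\ell_\eta$ factor through this image, so they are linearly dependent.
Thus all the $\ell_\xi$ span a subspace of dimension at most $1$ in $W^*$.

On the other hand, they span $W^*$. Indeed, if $\beta(\xi,\ov\xi)=0$ for all $\xi$, then $\beta=0$ by polarization,
and \eqref{quad-eq} gives $\sigma=0$.
\end{proof}

\subsection{Solutions II: normal forms}

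By the rank of $\beta\in\Lambda^{1,1}$ we mean the rank of its matrix of coefficients.

\begin{lem}\label{rank-lem}
Let $\sigma+\beta$ be a solution of \eqref{quad-eq}, and let $r$ be the rank of $\beta$. Then $r\le3$, and
$\sigma+\beta\in\Lambda^2(U\oplus\ov U)$ for a subspace $U\subset V$ of dimension $r$.
If $r=3$, then in some basis of $U$ a nonzero multiple of $\sigma+\beta$ equals
$$(1+i)u_1u_2+u_1\ov u_1+u_2\ov u_2\pm i\,u_3\ov u_3.$$
\end{lem}

\begin{proof}
Choose a Hermitian product on $V$, linear in the first argument, and an orthonormal basis $(u_j)$. Write
$\beta=\sum_k(Pu_k)\we\ov u_k$ with $P\in\operatorname{End}(V)$. Then $\ov\beta=-\sum_k(P^*u_k)\we\ov u_k$, and
$$\beta\ov\beta=\sum_{k<m}T(u_k\we u_m)\,\ov u_k\ov u_m,\qquad\text{where}\quad
T(x\we y)=Px\we P^*y+P^*x\we Py.$$
So \eqref{quad-eq} says that $T=\langle\,\cdot\,,\sigma\rangle\sigma$ as an operator on $\Lambda^2V$. In particular,
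$T$ is positive semidefinite and has rank at most $1$.

Let $Px=0$ and set $y=P^*x$. Then $\langle x,y\rangle=0$ and
$$0\le\langle T(x\we y),x\we y\rangle=\langle y\we Py,x\we y\rangle=-|y|^2\langle Py,x\rangle=-|y|^4.$$
Hence $\ker P=\ker P^*$. The orthogonal complement $U$ of this kernel is the image of both $P$ and $P^*$,
and these operators are invertible on $U$. It follows that $\beta\in U\we\ov U$ and $\sigma\in\im T\subset\Lambda^2U$.

From now on we may assume that $V=U$. Let $S=P^{-1}P^*$, with eigenvalues $\lambda_1,\ldots,\lambda_r$, all of them nonzero. We have
$$T=\Lambda^2P\circ\delta,\qquad\text{where}\quad \delta(x\we y)=Sx\we y+x\we Sy.$$
So $\delta$ has rank at most $1$, and at most one of its eigenvalues $\lambda_j+\lambda_k$ ($j<k$) is nonzero.
But the three pairwise sums of three nonzero numbers cannot all vanish. For $r\ge4$ there would be a triple of indices not containing the
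exceptional pair. Therefore, $r\le3$.

Let $r=3$. Then exactly one of the sums is nonzero, so the eigenvalues of $S$ are $\lambda,\lambda,-\lambda$.
The operator $\delta$ has rank $1$ and nonzero trace, so it is diagonalizable. Under the isomorphism
$\Lambda^2U\simeq U^*$ given by a volume form it becomes $\tr(S)-S^t$. Hence $S$ is diagonalizable too. Since $|\det S|=1$, we have
$|\lambda|=1$. Multiplying $\sigma+\beta$ by a number $c$ with $|c|=1$ replaces $S$ by $c^{-2}S$,
so we may assume that $\lambda=1$.

Write $P=P_1+iP_2$ with $P_1$, $P_2$ Hermitian. Then $2P_1=P(1+S)$ has rank $2$ and $2iP_2=P(1-S)$ has rank $1$.
As $P$ is invertible, $U=\im P_1\oplus\im P_2$. Diagonalizing $P_1$ and $P_2$ on their images, we find a
basis of $U$, no longer orthonormal, in which
$$\beta=\epsilon_1u_1\ov u_1+\epsilon_2u_2\ov u_2+i\epsilon_3u_3\ov u_3,\qquad \epsilon_j=\pm1.$$
Conjugation changes the sign of the first two terms and preserves the third, so
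\begin{equation}\label{three-eq}
\beta\ov\beta=2\epsilon_1\epsilon_2\,u_1u_2\ov u_1\ov u_2.
\end{equation}
By \eqref{quad-eq}, $\epsilon_1=\epsilon_2$ and $\sigma=\rho\,u_1u_2$ with $|\rho|^2=2$. Changing the overall sign if necessary,
and multiplying $u_1$ by a number of modulus $1$, we get $\epsilon_1=1$ and $\rho=1+i$.
\end{proof}

\subsection{The classification}

We return to the Lie algebra $\g$.

\begin{prop}\label{list-prop}
For a nilpotent Lie algebra $\g$ with a complex structure the following are equivalent:

\noindent
(a) $\pa\db=0$ on $E$;

\noindent
(b) $\pa\db=0$ on $E^{1,1}$;

\noindent
(c) either $\g$ is abelian, or $V$ has a basis $\om_1,\ldots,\om_n$ such that $d\om_1=\ldots=d\om_{n-1}=0$
and one of the following holds:
\begin{itemize}
\item[(I)] $n\ge2$ and $d\om_n=\om_1\ov\om_1$;
\item[(II)] $n\ge3$ and $d\om_n=\rho\,\om_1\om_2+\sum_{j,k=1}^2b_{jk}\om_j\ov\om_k$, where $\det(b_{jk})\neq0$ and
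$$|\rho|^2+|b_{12}|^2+|b_{21}|^2=2\Re(b_{11}\ov{b_{22}});$$
\item[(III)] $n\ge4$ and $d\om_n=(1+i)\om_1\om_2+\om_1\ov\om_1+\om_2\ov\om_2\pm i\,\om_3\ov\om_3$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (a) implies (b). Assume (b), and let $\g$ be non-abelian. The nonzero space $dV$ consists of solutions of
\eqref{quad-eq}. By Lemma \ref{line-lem} it is one-dimensional, so the closed forms make up a hyperplane $V_0\subset V$.
Their common kernel $\mathfrak a\subset\g$ is a complex line containing $[\g,\g]$. In particular, it is an ideal.

We claim that $\mathfrak a$ is central. Let $Z$ span $\mathfrak a^{1,0}$, and write
$$[Y,Z]=\lambda(Y)Z+\mu(Y)\ov Z,\qquad \lambda,\mu\in\g_\C^*.$$
For real $Y$ the nilpotent operator $\ad(Y)$ on $\mathfrak a_\C$ has trace $2\Re\lambda(Y)$ and determinant
$|\lambda(Y)|^2-|\mu(Y)|^2$. Both vanish. So $\lambda$ and $\mu$ have the same kernel in $\g$, and its real
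codimension is at most $1$. Since $\g^{1,0}$ is a subalgebra, $\mu$ has type $(0,1)$, and its kernel in $\g$ is a complex subspace.
Hence $\lambda=\mu=0$, as claimed.

Thus $dV\subset\Lambda^2(V_0\oplus\ov V_0)$. Apply Lemma \ref{rank-lem} for the space $V_0$ to a generator of $dV$.
The ranks $r=1,2,3$ give the cases (I), (II), (III), where for $r=2$ we use \eqref{q-eq}. This proves (c).

Now assume (c). We may suppose that $\g$ is not abelian. Both $\pa$ and $\db$ vanish on the subalgebra $E'$ generated by
$\om_j,\ov\om_j$ with $j<n$, so $\pa\db$ is $E'$-linear. It kills $1$, $\om_n$ and $\ov\om_n$ because $d\om_n\in E'$.
In all three cases $d\om_n$ satisfies \eqref{quad-eq}, by \eqref{q-eq} and \eqref{three-eq}. So $\pa\db$ also kills
$\om_n\ov\om_n$, by \eqref{leib-eq}. These four elements generate $E$ over $E'$, and (a) follows.
\end{proof}

To go back from $\g$ to $M$ we need to know that invariant forms compute the cohomology. For the manifolds in question
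this is classical (see \cite{CFGU}, \cite{CF}), so the general theorem of \cite{HST} is not required. We recall the argument.

\begin{lem}\label{torus-lem}
If $M$ is a complex nilmanifold whose Lie algebra satisfies the conditions of Proposition \ref{list-prop},
then $E\to A(M)$ is a weak equivalence.
\end{lem}

\begin{proof}
A morphism of bounded bicomplexes that is a quasi-isomorphism for $\pa$ and for $\db$ is a weak equivalence
(see \cite{St1}). Our inclusion commutes with conjugation, so it is enough to consider $\db$.

The center $\z\subset\g$ contains $[\g,\g]$, and it is a complex subspace by Lemma \ref{center-lem}. A lattice in $G$
meets the center in a lattice. Hence $M$ is a holomorphic principal bundle over a complex torus $Y$, whose structure group is a complex torus $K$ with Lie algebra $\z$.
The representation of $K$ on $H(A(M),\db)$ is holomorphic, because for $Z\in\z^{1,0}$ the Lie derivative along $\ov Z$ equals
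$[\db,\iota_{\ov Z}]$. Since $K$ is compact, this representation is trivial. By averaging, we can replace $A(M)$ with $A(M)^K$.

A complex linear splitting of $\z\subset\g$ identifies the inclusion $E\subset A(M)^K$ with
$$\Lambda(\g/\z)^*_\C\ot\Lambda\z^*_\C\subset A(Y)\ot\Lambda\z^*_\C.$$
Filter both sides by the degree in the second factor. The differential on the associated graded spaces is $\db\ot1$.
It remains to recall that constant forms compute the Dolbeault cohomology of the torus $Y$.
\end{proof}

Recall that a Hermitian metric is {\it pluriclosed} if its fundamental form is killed by $\pa\db$.

\begin{thm}\label{main-thm}
For a complex nilmanifold $M$ of dimension $n$ the following are equivalent:

\noindent
(i) $M$ is weakly formal;

\noindent
(ii) there is a holomorphic map $f:X\to M$ from a weakly formal compact complex manifold such that $f^*$ is nonzero
on $H^{2n}(M,\C)$;

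\noindent
(iii) $\pa\db$ vanishes on all invariant forms;

\noindent
(iv) every invariant Hermitian metric on $M$ is pluriclosed;

\noindent
(v) $M$ is a complex torus, or its structure equations are of type (I), (II) or (III).
\end{thm}

\begin{proof}
The fundamental forms of invariant Hermitian metrics span $E^{1,1}$. So (iii), (iv) and (v) are equivalent by
Proposition \ref{list-prop}. If they hold, then $E$ is a reduced model of $M$ by Lemma \ref{torus-lem}, which gives (i).
Taking $f$ to be the identity, we see that (i) implies (ii). Finally, (ii) implies (iii) by Corollary \ref{inj-cor}.
\end{proof}

\begin{rems}
1. The three types are distinguished by the rank of $\db\om_n$. Each of them occurs in every dimension allowed by
Proposition \ref{list-prop}. Indeed, by Malcev's criterion a lattice exists as soon as the structure constants lie in $\Z[i]$.
For type (II) one can take $\rho=1+i$ and $b_{jk}=\delta_{jk}$.

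\noindent
2. Weak formality does not depend on the lattice. It forces $\g$ to be at most $2$-step nilpotent and $M$ to carry at least $n-1$
independent closed holomorphic $1$-forms. By (v), a product of two complex nilmanifolds, neither of which is a torus, is never weakly formal.
For two Kodaira surfaces such a product has a pluriclosed metric (cf.\ \cite{ST1}). Thus for $n\ge4$ the word ``every'' in (iv)
cannot be replaced by ``some'', as it can for $n=3$ by \cite{FPS}.

\noindent
3. By (ii), if $M$ is not on the list, then no compact complex manifold of dimension $n$ mapping holomorphically onto $M$ is weakly formal.
This applies to all blow-ups of $M$ and to all its smooth branched covers. For the behavior of ordinary formality under
such maps see \cite{MSZ}.
\end{rems}

\subsection{Products of harmonic forms}

Given a Hermitian metric, a form is {\it Bott--Chern harmonic} if it is killed by $\pa$ and $\db$ and is orthogonal to
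$\im\pa\db$. Every Bott--Chern class has a unique such representative. Angella and Tomassini \cite{AT} call a
metric {\it geometrically Bott--Chern formal} if these forms are closed under multiplication. Nilmanifolds of dimension $3$
with such a metric were determined in \cite{ST2}.

Recall that a complex structure on $\g$ is {\it nilpotent} if $V$ has a basis $\om_1,\ldots,\om_n$ with
$d\om_k\in E_{k-1}$ for all $k$, where $E_k\subset E$ is the subalgebra generated by $\om_j,\ov\om_j$ for $j\le k$.
Unlike Theorem \ref{main-thm}, the second part of the following result needs this assumption in our proof.

\begin{prop}\label{harm-prop}
(i) On a weakly formal complex nilmanifold every invariant Hermitian metric is geometrically Bott--Chern formal.

\noindent
(ii) If a nilmanifold with a nilpotent complex structure has a geometrically Bott--Chern formal metric,
invariant or not, then it is weakly formal.
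\end{prop}

\begin{proof}
(i) The Hodge star of an invariant metric preserves $E$, and $\pa\db=0$ on $E$. Integration by parts shows that $E$ is
orthogonal to $\pa\db A(M)$. So the invariant forms killed by $\pa$ and $\db$ are harmonic. By Lemma \ref{torus-lem}
there are no other harmonic forms, and these clearly form an algebra.

\noindent
(ii) Suppose that $\pa\db\neq0$ on $E$, and let $k$ be minimal such that $\pa\db\neq0$ on $E_k$. The contractions with the vectors dual
to $\om_k$ and $\ov\om_k$ anticommute with $\pa$ and $\db$ on $E_k$, as one checks on generators. Applying them as necessary, we find a nonzero
bihomogeneous form $\eta\in E_{k-1}\cap\pa\db E_k$.

The algebra $E_{k-1}$ is associated with a quotient of $\g$, so it is described by Proposition \ref{list-prop}.
Let $u_1,\ldots,u_s$ be a basis of its closed $(1,0)$-forms, let $a$ be its remaining generator of type $(1,0)$ if there is one,
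and set $\Om=u_1\ldots u_s$. Multiplication by $u_j$ or $\ov u_j$ preserves $\im\pa\db$, so we may assume that
$\eta$ is divisible by $\Om\ov\Om$. Then, up to a scalar, $\eta=\alpha\we\ov{\alpha'}$ with
$\alpha,\alpha'\in\{\Om,\Om a\}$. The form $\Om a$ is closed, because every term of $da$ contains some $u_j$.
Closed forms of bidegree $(p,0)$ or $(0,q)$ are harmonic for any metric, since $\im\pa\db$ vanishes in these bidegrees.
So $\eta$ is a product of two harmonic forms. Being a nonzero element of $\im\pa\db$, it is not harmonic.
This contradiction shows that $\pa\db=0$ on $E$, and Theorem \ref{main-thm} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} D.~Angella, A.~Tomassini, {\it On Bott--Chern cohomology and formality},
J. Geom. Phys. 93 (2015), 52--61.

\bibitem{CST} N.~Cesarino, T.~Sferruzza, A.~Tomassini, {\it Non-trivial ABC-Massey products on compact complex
parallelisable manifolds}, arXiv:2609.11597.

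\bibitem{CF} S.~Console, A.~Fino, {\it Dolbeault cohomology of compact nilmanifolds},
Transform. Groups 6 (2001), 111--124.

\bibitem{CFGU} L.~A.~Cordero, M.~Fern\'andez, A.~Gray, L.~Ugarte, {\it Compact nilmanifolds with nilpotent complex
structures: Dolbeault cohomology}, Trans. Amer. Math. Soc. 352 (2000), 5405--5433.

\bibitem{DR} V.~Dolgushev, C.~Rogers, {\it A version of the Goldman--Millson theorem for filtered
$L_\infty$-algebras}, J. Algebra 430 (2015), 260--302.

\bibitem{EFV} N.~Enrietti, A.~Fino, L.~Vezzoni, {\it Tamed symplectic forms and strong K\"ahler with torsion metrics},
J. Symplectic Geom. 10 (2012), 203--223.

\bibitem{FPS} A.~Fino, M.~Parton, S.~Salamon, {\it Families of strong KT structures in six dimensions},
Comment. Math. Helv. 79 (2004), 317--340.

\bibitem{GM} W.~Goldman, J.~Millson, {\it The deformation theory of representations of fundamental groups of compact
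K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem{Has} K.~Hasegawa, {\it Minimal models of nilmanifolds}, Proc. Amer. Math. Soc. 106 (1989), 65--71.

\bibitem{HST} K.~Hasegawa, L.~Sillari, A.~Tomassini, {\it Invariant forms compute the Dolbeault cohomology of complex
nilmanifolds}, arXiv:2607.26786.

\bibitem{MS} A.~Milivojevi\'c, J.~Stelzig, {\it Bigraded notions of formality and Aeppli--Bott--Chern--Massey products},
arXiv:2202.08617.

\bibitem{MSZ} A.~Milivojevi\'c, J.~Stelzig, L.~Zoller, {\it Formality is preserved under domination}, arXiv:2306.12364.

\bibitem{Mor} J.~Morgan, {\it The algebraic topology of smooth algebraic varieties},
Publ. Math. IH\'ES 48 (1978), 137--204.

\bibitem{PSZ} G.~Placini, J.~Stelzig, L.~Zoller, {\it Nontrivial Massey products on compact K\"ahler manifolds},
arXiv:2404.09867.

\bibitem{Ros} M.~Rosenlicht, {\it On quotient varieties and the affine embedding of certain homogeneous spaces},
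Trans. Amer. Math. Soc. 101 (1961), 211--223.

\bibitem{ST1} T.~Sferruzza, A.~Tomassini, {\it On cohomological and formal properties of strong K\"ahler with torsion
and astheno-K\"ahler metrics}, Math. Z. 304 (2023).

\bibitem{ST2} T.~Sferruzza, A.~Tomassini, {\it Bott--Chern formality and Massey products on strong K\"ahler with torsion
and K\"ahler solvmanifolds}, J. Geom. Anal. 34 (2024), Paper No. 348.

\bibitem{SV} T.~Sferruzza, M.~Verbitsky, {\it Dolbeault formality for complex nilmanifolds}, arXiv:2602.13426.

\bibitem{St1} J.~Stelzig, {\it On the structure of double complexes}, J. London Math. Soc. 104 (2021), 956--988.

\bibitem{St2} J.~Stelzig, {\it Pluripotential homotopy theory}, Adv. Math. 460 (2025).

\end{thebibliography}

\end{document}
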